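\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Eb{{\mathbf E}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Uc{{\mathcal U}}
\newcommand\Vc{{\mathcal V}}
\newcommand\Mh{{\hat M}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\RealPart{\operatorname{Re}}

\begin{document}

\title[Linear slices of frame spaces]{Linear slices and the manifold structure of spaces of spherical tight frames}
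\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dykema and Strawn decomposed the space of spherical tight frames of $k$ vectors in $\Reals^n$ or $\Cpx^n$, and the space of their Gram matrices, into finitely many nonempty real analytic manifolds of known dimensions, with a single piece when $k$ and $n$ are relatively prime. We give a short proof of this theorem from linear algebra and the implicit function theorem. Near a frame $F$, both spaces are described by the frames $X$ for which $XF^*$ is self--adjoint, and the gradients of the defining equations at $F$ satisfy this same linear condition. We also correct the description of the lower pieces of the space of frames as Cartesian products.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Eb$ be $\Reals$ or $\Cpx$ and let $k>n\ge1$. A {\em spherical tight frame} is a list $F=(f_1,\ldots,f_k)$ of unit vectors in $\Eb^n$ such that
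\begin{equation}\label{eq:tight}
\sum_{p=1}^k|\langle v,f_p\rangle|^2=c\|v\|^2\qquad(v\in\Eb^n)
\end{equation}
for a constant $c$. If we regard $F$ as an $n\times k$ matrix, then \eqref{eq:tight} reads $FF^*=cI$, and taking traces gives $c=k/n$. We write $\Fc_{k,n}$ for the set of these frames and $\Gc_{k,n}$ for the set of their Gram matrices $F^*F$. The two fields will be treated together, with $\beta=\dim_\Reals\Eb$, and all dimensions of spaces of matrices are real dimensions.

The main theorem of Dykema and Strawn \cite[Thms.~4.3 and~4.6, Cor.~4.9]{DS} sorts the frames according to how they split into mutually orthogonal sublists. It determines which splittings occur, shows that each gives a real analytic manifold both in $\Fc_{k,n}$ and in $\Gc_{k,n}$, and finds the dimensions. If $k$ and $n$ are relatively prime, no frame splits, and the two spaces are themselves manifolds. Our purpose is to give a simpler proof of these results, which appear below as Theorem~\ref{thm:G} and Corollaries~\ref{cor:F} and~\ref{cor:coprime}. One clause of \cite[Cor.~4.9(iii)]{DS} is false as stated, and we prove a corrected version of it.

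The proof in~\cite{DS} has three substantial parts. The first finds the regular points of the map that sends a projection in the Grassmann manifold to its diagonal. The second passes from Gram matrices to frames by means of local sections over a homogeneous space. The third produces a frame that does not split, by mixing $\gcd(k,n)$ copies of a smaller frame whose existence is quoted. The first part has since been done in other ways. Strawn~\cite{S} intersects a Stiefel manifold transversally with a product of spheres, and Needham and Shonkwiler~\cite{NS} use a momentum map in the complex case. The shortest version we know is Tam's calculation on the unitary group \cite[Prop.~4.1]{T}. It can replace the first part, but it does not supply the other two.

We work instead in the real vector space
\begin{equation}\label{eq:L}
\Lc_F=\{X\in M_{n,k}(\Eb)\mid XF^*\text{ is self--adjoint}\}.
\end{equation}
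The polar decomposition of $XF^*$ shows that, locally, $\Gc_{k,n}$ is the slice $\Fc_{k,n}\cap\Lc_F$, while $\Fc_{k,n}$ is the product of this slice with the orthogonal or unitary group. The gradients at $F$ of the quadratic equations defining $\Fc_{k,n}$ already lie in $\Lc_F$. A linear relation among them makes the vectors $f_p$ eigenvectors of a self--adjoint matrix, and distinct eigenvalues would split the frame. Hence one application of the implicit function theorem, in a vector space, serves for frames and Gram matrices alike. This rank calculation is about as long as Tam's; the saving lies in the rest of the proof. We need no Grassmann or Stiefel manifold and no theory of homogeneous spaces, the fiber bundle is given by a formula, and the third part is reduced to reading one entry of an explicit matrix.

We have not seen the theorem proved on this slice before, but the ingredients are known. Making $XF^*$ positive is the solution of the orthogonal Procrustes problem~\cite{Sch}, and $\Lc_F$ is the horizontal space used in the geometry of positive semidefinite matrices of fixed rank ({\em cf}~\cite{MA}). Benedetto and Fickus~\cite{BF} used Lagrange multipliers to turn frame vectors into eigenvectors, and the relation~\eqref{eq:edge} that ends our calculation is present in some form in the earlier proofs. The graph of a frame is Strawn's correlation network (see \cite[\S2]{CMS}). Our explicit matrix belongs to a real harmonic frame ({\em cf}~\cite{GKK}). The short argument with blocks and traces in Theorem~\ref{thm:G} is that of~\cite{DS}, and is given in full.

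In~\S\ref{sec:eqc}, we compare $\Fc_{k,n}$ and $\Gc_{k,n}$ with the slice. In~\S\ref{sec:conn}, we exhibit a frame that does not split. In~\S\ref{sec:mfld}, we prove the theorem. In~\S\ref{sec:od}, we make the correction mentioned above.

\section{Equivalence classes and slices}\label{sec:eqc}

By a {\em submanifold} we mean a regular (that is, embedded) real analytic submanifold. We use the analytic implicit function theorem in the following form. If $\Phi:E\to E'$ is an analytic map of finite dimensional real vector spaces whose differential at $x$ is onto, then near $x$ the level set of $\Phi$ through $x$ is a submanifold of dimension $\dim E-\dim E'$.

Let $\Hc_n$ be the real vector space of self--adjoint matrices in $M_n(\Eb)$, and let $\Oc_n=\{U\in M_n(\Eb)\mid U^*U=I\}$. At $U\in\Oc_n$, the differential of $U\mapsto U^*U$ sends $UH/2$ to $H$ for every $H\in\Hc_n$. So $\Oc_n$ is a submanifold, of dimension $n(n-1)/2$ if $\Eb=\Reals$ and $n^2$ if $\Eb=\Cpx$. We write $S>0$ if $S$ is self--adjoint and positive definite. On this open subset of $\Hc_n$, the map $S\mapsto S^{-1/2}$ is analytic, as one sees from the binomial series about a large multiple of $I$.

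Call a bijection between subsets of finite dimensional real vector spaces an {\em isomorphism} if it and its inverse are restrictions of analytic maps defined on open sets. An isomorphism carries a submanifold to a submanifold of the same dimension, since it is a homeomorphism and, by the chain rule, an immersion.

With $c=k/n$, we have
\begin{equation}\label{eq:G}
\Gc_{k,n}=\{R\in\Hc_k\mid R^2=cR,\ R_{pp}=1\ (1\le p\le k)\}.
\end{equation}
Indeed, the Gram matrices clearly satisfy these equations. Conversely, the equations make $R/c$ a projection of trace $n$. If the columns of $V$ are an orthonormal basis for its range, then $F=\sqrt c\,V^*$ lies in $\Fc_{k,n}$ and $F^*F=R$. Let $\pi:\Fc_{k,n}\to\Gc_{k,n}$ be the surjection $\pi(X)=X^*X$.

\begin{lemma}\label{lem:slice}
Let $F\in\Fc_{k,n}$ and let $\Uc=\{R\in\Gc_{k,n}\mid FRF^*>0\}$, which is an open neighborhood of $\pi(F)$ in $\Gc_{k,n}$. Put
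\[
s_F(R)=(FRF^*)^{-1/2}FR.
\]
Then
\begin{enumerate}
\item[(i)] $(U,R)\mapsto Us_F(R)$ is an isomorphism from $\Oc_n\times\Uc$ onto $\pi^{-1}(\Uc)$, and $\pi(Us_F(R))=R$;
\item[(ii)] $\pi$ restricts to an isomorphism from $\{X\in\Fc_{k,n}\mid XF^*>0\}$, which is an open neighborhood of $F$ in $\Fc_{k,n}\cap\Lc_F$, onto $\Uc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\in\Uc$ and take any $X\in\pi^{-1}(R)$. Since $(XF^*)^*(XF^*)=FRF^*$, the matrix
\[
u(X)=XF^*(FX^*XF^*)^{-1/2}
\]
belongs to $\Oc_n$, and multiplying out gives $u(X)^*X=s_F(R)$. Hence $s_F(R)\in\pi^{-1}(R)$ and $X=u(X)s_F(R)$. From $s_F(R)F^*=(FRF^*)^{1/2}$ we get $u(Us_F(R))=U$ for all $U\in\Oc_n$. So the map in~(i) has the inverse $X\mapsto(u(X),X^*X)$, and both formulas are analytic on open sets. Part~(ii) follows because $u(X)=I$ exactly when $XF^*>0$.
\end{proof}

In particular, the fibers of $\pi$ are the $\Oc_n$--orbits, and $\pi$ is a locally trivial fiber bundle.

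\section{Frames with connected graph}\label{sec:conn}

\begin{defi}
The {\em graph} of $R\in\Hc_k$ has vertices $1,\ldots,k$, with distinct $p$ and $q$ adjacent when $R_{pq}\ne0$. For a partition $\sigma$ of $\{1,\ldots,k\}$, let $N_{k,n}(\sigma)$ be the set of all $R\in\Gc_{k,n}$ whose graph has the blocks of $\sigma$ as its connected components, and let
\[
\Mh_{k,n}(\sigma)=\pi^{-1}(N_{k,n}(\sigma)).
\]
When $\sigma$ has only one block, we write $N_{k,n}$ and $\Mh_{k,n}$.
\end{defi}

These are the sets so named in~\cite{DS}. To see this, note that $A\subseteq\{1,\ldots,k\}$ is a union of components of the graph of $F^*F$ if and only if $f_p\perp f_q$ whenever $p\in A$ and $q\notin A$. This says that $F^*F$ commutes with the coordinate projection belonging to $A$. In that case, let $\Vc$ be the span of $(f_p)_{p\in A}$. Taking $v\in\Vc$ and $v\in\Vc^\perp$ in~\eqref{eq:tight} shows that $(f_p)_{p\in A}$ and $(f_q)_{q\notin A}$ are tight frames for $\Vc$ and $\Vc^\perp$. A frame admitting such a proper, nonempty $A$ is called {\em orthodecomposable}; thus $\Mh_{k,n}$ consists of the frames that are not.

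\begin{lemma}\label{lem:nonempty}
For all $k>n\ge1$, the set $N_{k,n}$ contains a real matrix.
\end{lemma}

\begin{proof}
Let $J$ consist of the $n$ numbers $-\frac{n-1}2,-\frac{n-1}2+1,\ldots,\frac{n-1}2$. Their differences are integers of absolute value less than $k$, so the vectors $k^{-1/2}(e^{2\pi imp/k})_{p=1}^k$, for $m\in J$, are orthonormal in $\Cpx^k$. Let $R$ be $c$ times the projection onto their span. Then
\[
R_{pq}=\frac1n\sum_{m\in J}e^{2\pi im(p-q)/k}.
\]
These entries are real because $J=-J$, and $R_{pp}=1$, so $R\in\Gc_{k,n}$ by~\eqref{eq:G}. The graph of $R$ is connected because
\[
R_{p,p+1}=\frac{\sin(\pi n/k)}{n\sin(\pi/k)}\ne0\qquad(1\le p<k).\qedhere
\]
\end{proof}

\section{Manifold structure}\label{sec:mfld}

\begin{lemma}\label{lem:regular}
Let $F\in\Mh_{k,n}$. Then near $F$, the slice $\Fc_{k,n}\cap\Lc_F$ is a submanifold of dimension $\beta n(k-n)-k+1$.
\end{lemma}

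\begin{proof}
Writing $x_1,\ldots,x_k$ for the columns of $X$, define
\[
\Phi:\Lc_F\to\Hc_n\times\Reals^{k-1},\qquad
\Phi(X)=(XX^*,\|x_1\|^2,\ldots,\|x_{k-1}\|^2).
\]
Since $\sum_p\|x_p\|^2=\Tr(XX^*)$, the slice is the level set $\Phi^{-1}(cI,1,\ldots,1)$.

Suppose $(H,d_1,\ldots,d_{k-1})$ is orthogonal to the range of the differential of $\Phi$ at $F$. Put $d_k=0$ and $D=\diag(d_1,\ldots,d_k)$. Then for all $X\in\Lc_F$,
\begin{align*}
0&=\Tr\big(H(XF^*+FX^*)\big)+2\sum_pd_p\RealPart\langle f_p,x_p\rangle\\
&=2\RealPart\Tr\big(X^*(HF+FD)\big).
\end{align*}
We may take $X=HF+FD$, because $(HF+FD)F^*=cH+FDF^*$ is self--adjoint. Therefore $HF+FD=0$, that is, $Hf_p=-d_pf_p$ for every $p$. As $H$ is self--adjoint,
\begin{equation}\label{eq:edge}
(d_p-d_q)\langle f_p,f_q\rangle=0\qquad(1\le p,q\le k).
\end{equation}
The graph of $F^*F$ is connected and $d_k=0$, so $D=0$. Then $HF=0$, and $H=c^{-1}HFF^*=0$. Thus the differential is onto, and the implicit function theorem applies.

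Finally, $\Lc_F$ is the preimage of $\Hc_n$ under the linear surjection $X\mapsto XF^*$ from $M_{n,k}(\Eb)$ to $M_n(\Eb)$. So $\dim\Lc_F=\beta n(k-n)+\dim\Hc_n$, which gives the stated dimension.
\end{proof}

Write $k/n=k'/n'$ in lowest terms, and let $\Pc(k,k')$ be the set of partitions of $\{1,\ldots,k\}$ in which $k'$ divides the size of every block.

\begin{thm}\label{thm:G}
Let $k>n\ge1$ and let $\Eb$ be $\Reals$ or $\Cpx$. Then
\begin{enumerate}
\item[(i)] $N_{k,n}$ is a nonempty submanifold of $M_k(\Eb)$, and
\[
\dim N_{k,n}=\begin{cases}(k-n-1)(n-1),&\Eb=\Reals,\\ 2n(k-n)-k+1,&\Eb=\Cpx;\end{cases}
\]
\item[(ii)] $\Gc_{k,n}$ is the disjoint union of the sets $N_{k,n}(\sigma)$, for $\sigma\in\Pc(k,k')$;
\item[(iii)] if $\sigma\in\Pc(k,k')$ has blocks of sizes $m_1k',\ldots,m_\ell k'$, then $N_{k,n}(\sigma)$ is a nonempty submanifold of $M_k(\Eb)$, analytically diffeomorphic to $\prod_{j=1}^\ell N_{m_jk',m_jn'}$.
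\end{enumerate}
\end{thm}

\begin{proof}
The set $N_{k,n}$ is nonempty by Lemma~\ref{lem:nonempty}. It is open in $\Gc_{k,n}$, since nonzero entries stay nonzero under small perturbations. By Lemmas~\ref{lem:slice}(ii) and~\ref{lem:regular}, it is a submanifold of dimension $\beta n(k-n)-k+1$ near each of its points. This is~(i).

Let $\sigma$ be any partition, and let $R\in\Hc_k$ be block diagonal with respect to $\sigma$, with blocks $R_A$, $A\in\sigma$. By~\eqref{eq:G}, $R\in N_{k,n}(\sigma)$ if and only if every $R_A$ satisfies $R_A^2=cR_A$, has diagonal entries $1$ and has a connected graph. In that case $R_A/c$ is a projection, so its trace $|A|n'/k'$ is an integer, and $|A|=mk'$ for some integer $m$. Since each matrix has exactly one partition into components, this proves~(ii). Moreover, as $mk'/(mn')=c$, the three conditions on $R_A$ say precisely that $R_A\in N_{mk',mn'}$. So $N_{k,n}(\sigma)$ is the image of the product in~(iii) under the injective linear map that assembles a matrix from its blocks, and (iii) follows from~(i).
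\end{proof}

\begin{cor}\label{cor:F}
The space $\Fc_{k,n}$ is the disjoint union of the sets $\Mh_{k,n}(\sigma)$, for $\sigma\in\Pc(k,k')$. Each of these is a nonempty submanifold of $(S^{\beta n-1})^k$ and an analytic fiber bundle over $N_{k,n}(\sigma)$ with fiber $\Oc_n$. With $m_1,\ldots,m_\ell$ as above,
\begin{equation}\label{eq:dim}
\dim\Mh_{k,n}(\sigma)=\dim\Oc_n+\sum_{j=1}^\ell\dim N_{m_jk',m_jn'}.
\end{equation}
In particular,
\[
\dim\Mh_{k,n}=\begin{cases}(k-\frac n2-1)(n-1),&\Eb=\Reals,\\ 2n(k-n)+n^2-k+1,&\Eb=\Cpx.\end{cases}
\]
\end{cor}

\begin{proof}
The isomorphism in Lemma~\ref{lem:slice}(i) carries the submanifold $\Oc_n\times(N_{k,n}(\sigma)\cap\Uc)$ onto $\Mh_{k,n}(\sigma)\cap\pi^{-1}(\Uc)$, and as $F$ varies these relatively open sets cover $\Mh_{k,n}(\sigma)$. Hence $\Mh_{k,n}(\sigma)$ is a submanifold of $M_{n,k}(\Eb)$, and so of the product of spheres that contains it. The rest follows from Theorem~\ref{thm:G} and the surjectivity of $\pi$.
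\end{proof}

\begin{cor}\label{cor:coprime}
If $k$ and $n$ are relatively prime, then $\Gc_{k,n}=N_{k,n}$ and $\Fc_{k,n}=\Mh_{k,n}$. Thus they are nonempty submanifolds of $M_k(\Eb)$ and $(S^{\beta n-1})^k$, respectively, of the dimensions found above.
\end{cor}

\begin{proof}
Here $k'=k$, so the only partition in $\Pc(k,k')$ has one block.
\end{proof}

\section{Spaces of orthodecomposable frames}\label{sec:od}

Let $\sigma\in\Pc(k,k')$ have blocks of sizes $k_j=m_jk'$, ($1\le j\le\ell$), and put $n_j=m_jn'$. In \cite[Cor.~4.9(iii)]{DS}, the manifold $\Mh_{k,n}(\sigma)$ is said to be diffeomorphic to $\prod_j\Mh_{k_j,n_j}$. This fails whenever $\ell\ge2$: by~\eqref{eq:dim}, the dimensions differ by
\[
\dim\Oc_n-\sum_j\dim\Oc_{n_j}=\beta\sum_{j<j'}n_jn_{j'}.
\]
The product leaves out the choice of the mutually orthogonal subspaces that the sublists span.

\begin{example}
Let $\Eb=\Reals$ and $\sigma=\{\{1,2\},\{3,4\}\}$. Then $\Mh_{4,2}(\sigma)$ consists of the frames $(v,\pm v,w,\pm w)$ with $(v,w)\in\Oc_2$, and is a disjoint union of eight circles. On the other hand, $\Mh_{2,1}\times\Mh_{2,1}$ has sixteen points.
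\end{example}

The correct statement is that $\Mh_{k,n}(\sigma)$ is the quotient of $\Oc_n\times\prod_j\Mh_{k_j,n_j}$ by $\prod_j\Oc_{n_j}$, in the following sense. After reordering the vectors, we may assume that the blocks of $\sigma$ are consecutive intervals.

\begin{prop}
The map
\begin{gather*}
\Psi:\Oc_n\times\prod_{j=1}^\ell\Mh_{k_j,n_j}\to\Mh_{k,n}(\sigma),\\
\Psi(U,F_1,\ldots,F_\ell)=U\diag(F_1,\ldots,F_\ell),
\end{gather*}
is a surjective analytic submersion. Its fibers are the orbits of the free action of $\prod_j\Oc_{n_j}$ in which $V=\diag(V_1,\ldots,V_\ell)$ sends $(U,(F_j))$ to $(UV^*,(V_jF_j))$.
\end{prop}

\begin{proof}
The frame $U\diag(F_j)$ has Gram matrix $\diag(F_j^*F_j)$, so it lies in $\Mh_{k,n}(\sigma)$. Given $X\in\Mh_{k,n}(\sigma)$, let $R_j(X)\in N_{k_j,n_j}$ be the blocks of $X^*X$, and choose any frames $F_j$ having these Gram matrices. Then $E=\diag(F_j)$ has the same Gram matrix as $X$. By Lemma~\ref{lem:slice}, $X=UE$ for some $U\in\Oc_n$, and necessarily $U=c^{-1}XE^*$. Thus $\Psi$ is onto.

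For $X'$ near $X$ in $\Mh_{k,n}(\sigma)$, we may make the choice $F_j'=s_{F_j}(R_j(X'))$, which is analytic in $X'$ and equals $F_j$ at $X$. Hence $\Psi$ has a local analytic section through every point of its domain, and is a submersion.

Clearly $\Psi$ is constant on orbits. If $U\diag(F_j)=U'\diag(F_j')$, then $V=(U')^*U=c^{-1}\diag(F_j'F_j^*)$ is a block diagonal element of $\Oc_n$, and it sends $(U,(F_j))$ to $(U',(F_j'))$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BF}
J.~J. Benedetto and M. Fickus,
{\em Finite normalized tight frames},
Adv. Comput. Math. {\bf 18} (2003), 357--385.

\bibitem{CMS}
J. Cahill, D.~G. Mixon and N. Strawn,
{\em Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames},
SIAM J. Appl. Algebra Geom. {\bf 1} (2017), 38--72.

\bibitem{DS}
K. Dykema and N. Strawn,
{\em Manifold structure of spaces of spherical tight frames},
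Int. J. Pure Appl. Math. {\bf 28} (2006), 217--256; arXiv:math/0307367.
Statements are cited from the version dated 28 September 2003.

\bibitem{GKK}
V.~K. Goyal, J. Kova\v cevi\'c and J.~A. Kelner,
{\em Quantized frame expansions with erasures},
Appl. Comput. Harmon. Anal. {\bf 10} (2001), 203--233.

\bibitem{MA}
E. Massart and P.-A. Absil,
{\em Quotient geometry with simple geodesics for the manifold of fixed-rank positive-semidefinite matrices},
SIAM J. Matrix Anal. Appl. {\bf 41} (2020), 171--198.

\bibitem{NS}
T. Needham and C. Shonkwiler,
{\em Toric symplectic geometry and full spark frames},
Appl. Comput. Harmon. Anal. {\bf 61} (2022), 254--287; arXiv:2110.11295.

\bibitem{Sch}
P.~H. Sch\"onemann,
{\em A generalized solution of the orthogonal Procrustes problem},
Psychometrika {\bf 31} (1966), 1--10.

\bibitem{S}
N. Strawn,
{\em Finite frame varieties: nonsingular points, tangent spaces, and explicit local parameterizations},
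J. Fourier Anal. Appl. {\bf 17} (2011), 821--853.

\bibitem{T}
T.-Y. Tam,
{\em Path lifting for the Schur--Horn map},
preprint (2026), arXiv:2612.03004.

\end{thebibliography}

\end{document}
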